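\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dra}{\dashrightarrow}

\begin{document}
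\title{On the destabilizing foliations of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Lai classified the weak del Pezzo surfaces with canonical singularities whose tangent sheaf is not slope stable. They asked whether the maximal destabilizing sheaf of a Fano manifold always comes, birationally, from an extremal contraction. We extend their classification to every dimension: a rank one subsheaf of the tangent sheaf of an $\epsilon$-lc weak Fano $n$-fold has slope at most $(-K)^n/(1+\epsilon)$, and we determine all cases of equality. We then answer their question. The answer is positive in rank at most two, and hence for all klt weak Fano threefolds, if the contraction is allowed klt singularities; canonical singularities do not suffice. The answer is negative in rank three: we construct Fano manifolds whose destabilizing leaves are not birational to any log canonical Calabi--Yau pair.
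\end{abstract}

\maketitle

\section{Introduction}
Varieties are defined over $\bC$ unless another field is named.

A weak Fano variety is a projective klt variety $X$ with $-K_X$ nef and big. If $n=\dim X$, the slope of a torsion-free sheaf $\cE$ is
\[\mu(\cE)=\frac{c_1(\cE)\cdot(-K_X)^{n-1}}{\operatorname{rank}\cE}.\]
We call a saturated subsheaf $0\neq\cF\subsetneq T_X$ \emph{maximally destabilizing} if $\mu(\cF)=\mu_{\max}(T_X)$. Such subsheaves exist exactly when $T_X$ is not stable. If $T_X$ is not semistable, the largest one is \emph{the maximal destabilizing sheaf}, that is, the first term of the Harder--Narasimhan filtration.

Peternell conjectured that a non-stable tangent bundle of a Fano manifold is destabilized by the relative tangent sheaf of an extremal contraction (see \cite[Conjecture 1.1]{CL}). This is true for surfaces \cite{Fah} and threefolds \cite{Ste}, but Kanemitsu \cite{Kan} found a counterexample of Picard number one. In his example the contraction appears after a blowup, and Chen and Lai therefore proposed a birational version.

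\begin{definition}
A \emph{Mori model} of a foliation $\cF$ on $X$ consists of a contraction $f:Y\to Z$ of normal projective varieties with $-K_Y$ ample over $Z$, and a birational map $X\dra Y$ that identifies $\cF$ with $T_{Y/Z}$ at the generic point. The model is called canonical, klt or lc if $Y$ is.
\end{definition}

\begin{problem}[{\cite[Problem 1.2]{CL}}]\label{prob}
Does the maximal destabilizing sheaf of the tangent bundle of a Fano manifold have a Mori model?
\end{problem}

The main theorem of \cite{CL} treats dimension two. A \emph{$2$-blowup} of a ruled surface is the blowup of a point of a smooth fiber, followed by the blowup of the node of the new fiber. Chen and Lai show that on a weak del Pezzo surface with canonical singularities every saturated rank one $\cF\subset T_X$ has $\mu(\cF)\le K_X^2/2$. They also show that equality holds only for the rulings of surfaces whose minimal resolution comes from a Hirzebruch surface by at most three $2$-blowups.

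In higher dimension a rank one subsheaf can have slope larger than $(-K_X)^n/n$. The extremal examples turn out to be the following.

\begin{example}\label{ex:cone}
Let $R=\bigoplus_{j\ge0}R_j$ be a finitely generated normal graded domain of dimension $n\ge2$, with $R_0=\bC$ and $\gcd\{j:R_j\ne0\}=1$. We call $X=\operatorname{Proj}R[u]$, where $\deg u=1$, a \emph{cone}, and put $D_\infty=\{u=0\}$. The Euler vector field vanishes simply along $D_\infty$ and along no other divisor. So the foliation by rulings is $\cF\cong\cO_X(D_\infty)$. If $-K_X\sim_\bQ(1+\epsilon)D_\infty$, then $\mu(\cF)=(-K_X)^n/(1+\epsilon)$. For instance, $\bP(1,\dots,1,n)$ is such a cone with $\epsilon=1$, and it has canonical singularities.
\end{example}

\begin{theorem}\label{thm:A}
Let $0<\epsilon\le1$, let $X$ be an $\epsilon$-lc weak Fano variety of dimension $n\ge2$, and let $\cF\subset T_X$ be saturated of rank one. Then
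\[\mu(\cF)\le\frac{(-K_X)^n}{1+\epsilon}.\]
Equality holds if and only if we are in one of the following cases.
\begin{enumerate}[$(1)$]
\item The anticanonical model of $X$ is a cone with $-K\sim_\bQ(1+\epsilon)D_\infty$, and $\cF$ is the foliation by rulings.
\item $n=2$, $\epsilon=1$, the minimal resolution of $X$ is obtained from a Hirzebruch surface by at most three $2$-blowups in distinct fibers, and $\cF$ is induced by the ruling.
\end{enumerate}
When $n=2$ and $\epsilon=1$, case $(1)$ is contained in case $(2)$.
\end{theorem}

The case $n=2$, $\epsilon=1$ is the theorem of Chen and Lai, which our proof does not use. The inequality was known in Picard number one (see \cite{JLL}). More generally, H.~Liu proved it when $\cF$ is not induced by an almost holomorphic map, and J.~Liu for certain $\bP^1$-bundles; both results are in \cite[Section 3]{Liu}. Theorem \ref{thm:A} removes these restrictions and classifies the equality cases.

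The next two theorems answer Problem \ref{prob}.

\begin{theorem}\label{thm:B}
Let $X$ be a weak Fano variety. Every maximally destabilizing subsheaf of $T_X$ of rank at most two has a klt Mori model. In particular, this applies to every maximally destabilizing subsheaf if $\dim X\le3$.
\end{theorem}

Neither the rank nor the class of singularities can be improved, even for manifolds.

\begin{theorem}\label{thm:C}
In every sufficiently large dimension there are Fano manifolds $X_2$ and $X_3$, with non-semistable tangent bundles, such that:
\begin{enumerate}[$(1)$]
\item The maximal destabilizing sheaf of $T_{X_2}$ has rank two and has no canonical Mori model.
\item The maximal destabilizing sheaf of $T_{X_3}$ has rank three. Its general leaf is not birational to any projective lc pair $(Y,\Delta)$ with $\Delta\ge0$ and $K_Y+\Delta\sim_\bQ0$. In particular, the sheaf has no lc Mori model.
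\end{enumerate}
\end{theorem}

Rationally connected varieties that are not birational to varieties of Fano type, or to Calabi--Yau pairs, were first constructed by Krylov \cite{Kry} and Koll\'ar \cite{Kol}. We follow Krylov in using a birationally rigid del Pezzo fibration. We need a different one, because it has to occur as a destabilizing leaf.

\subsection{Sketch of the proofs}
For Theorem \ref{thm:A} we study the variety of pairs of points lying on a common leaf. Its symmetry, the Khovanskii--Teissier inequalities and the Hodge index theorem give the bound. In the case of equality, the centers of mass of a hyperplane section along the leaves produce the Euler field of a cone.

For Theorem \ref{thm:B} we use a recent estimate of Xu--Zhuang \cite{XZ} and Papazachariou \cite{Pap}, which is not needed elsewhere in the paper. It gives a boundary $D$ on the generic leaf such that $K+D$ is not pseudo-effective. The boundary is so large that the $(K+D)$-MMP cannot end with a conic bundle without a section.

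The leaf in Theorem \ref{thm:C}(2) is the threefold $w^2=1+(1+t^e)(x^3+z^4)$ with $e\gg0$. It is fibered over the $t$-line in del Pezzo surfaces of degree two. We show that at each root of $1+t^e$, no model of this fibration as a Mori fiber space has a log canonical fiber. The canonical bundle formula then excludes Calabi--Yau pairs. Finally we let the coefficients of the equations vary over a product of large projective spaces. This gives a Fano manifold on which the relevant slopes can be prescribed up to bounded errors.

\subsection{Further discussion}
The manifolds in Theorem \ref{thm:C} have large dimension and Picard number greater than one. We do not know the least dimension of a counterexample, beyond the bound given by Theorem \ref{thm:B}. Nor do we know whether one of Picard number one exists.

\subsubsection*{Structure of the paper}
Section \ref{sec:pre} collects the results that we quote. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:one} and \ref{sec:two}. Section \ref{sec:three} studies the threefold above, and Section \ref{sec:Fano} proves Theorem \ref{thm:C}.

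\section{Preliminaries}\label{sec:pre}

\subsection{Foliations}\label{ss:fol}
Let $X$ be a normal projective variety of dimension $n$, and let $L$ be an ample divisor, with respect to which slopes are taken. A semistable foliation of positive slope is algebraically integrable, and its general leaf is rationally connected \cite{BM,KST}. This applies to saturated rank one subsheaves of positive slope. It also applies to a maximally destabilizing subsheaf $\cF$ on a Fano variety, because the bracket $\wedge^2\cF\to T_X/\cF$ vanishes for reasons of slope.

Let $\cF$ be an algebraically integrable foliation of rank $r$, with $0<r<n$. We fix a diagram
\[X\xleftarrow{\ \pi\ }W\xrightarrow{\ g\ }Z,\]
where $W$ and $Z$ are smooth and projective, $\pi$ is birational, and $g$ has connected fibers and induces $\cF$. By flattening, we may assume that every divisor whose image in $Z$ has codimension at least two is $\pi$-exceptional. We use the following notation.
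\begin{itemize}
\item $\Bbbk=\bC(Z)$, and $F$ is the generic fiber of $g$, called the \emph{generic leaf}.
\item $E$ is the reduced sum of the $\pi$-exceptional divisors dominating $Z$.
\item $X^\circ\subset X$ is a smooth open set, with complement of codimension at least two, over which $\pi$ is an isomorphism and $\cF$ is a subbundle.
\item $\Gamma\subset X\times X$ is the image of the main component of $W\times_ZW$, with projections $p_1,p_2$. It is symmetric and has dimension $n+r$.
\end{itemize}

The next lemma is the graphic neighborhood construction of \cite{BM}.

\begin{lemma}\label{lem:graph}
Let $C\subset X^\circ$ be a general complete intersection curve. Then $\Gamma\cap(C\times X)$ is irreducible. Its normalization $T_C\to C$ has a section $\sigma$ lifting the diagonal. The morphism $T_C\to C$ is smooth along $\sigma$, and the normal bundle of $\sigma$ is $\cF|_C$.
\end{lemma}
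\begin{proof}
Irreducibility follows from Bertini's theorem. In a flow box around a point of $C$, consider the pairs $(x,x')$ with $x\in C$ and $x'$ on the plaque through $x$. They form a manifold of dimension $r+1$, smooth over $C$, in which the diagonal has normal bundle $\cF|_C$. This manifold is a local analytic branch of $\Gamma\cap(C\times X)$, so it lifts to an open subset of the normalization.
\end{proof}

\begin{theorem}[{\cite[Proposition 4.1]{Dru}}]\label{thm:pos}
Let $h:T\to B$ be a fibration of smooth projective varieties, with general fiber $G$ and induced foliation $\cG$. Let $D\ge0$ be a $\bQ$-divisor such that $(G,D|_G)$ is lc and $\kappa(K_G+D|_G)\ge0$. Then $K_\cG+D$ is pseudo-effective.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3(1),(3)]{XZ}}]\label{thm:XZ}
Assume that $X$ is klt and $L=-K_X$. For divisible $m$, put $\cE_m=g_*\cO_W(m\pi^*L)$, and take slopes on $Z$ with respect to $g_*(\pi^*L)^{n-1}$. Then
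\[\sup_m\frac{\mu_{\max}(\cE_m)}{m}\ge\frac{n-r}{n}L^n.\]
If equality holds, then $\cF$ is induced by a morphism on $X$.
\end{theorem}

In \cite{XZ} both assertions are stated for the $S$-invariant of the Harder--Narasimhan filtration of the section ring. That invariant is a limit of averages of the normalized slopes, so it is at most the supremum above. The inequality is also proved in \cite[Theorem 1.4]{Pap}.

\subsection{Surfaces over non-closed fields}

\begin{theorem}[Manin, Iskovskikh; see \cite{Isk}]\label{thm:Isk}
Let $S\dra S'$ be a birational map between smooth two-dimensional Mori fiber spaces over a field of characteristic zero.
\begin{enumerate}[$(1)$]
\item If $S$ is a del Pezzo surface of degree two and Picard number one, then $S'\cong S$.
\item If $S$ is a conic bundle with $K_S^2\le0$, then $S'$ is a conic bundle, the map preserves the fibrations, and $K_{S'}^2=K_S^2$.
\end{enumerate}
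\end{theorem}

\section{Rank one: The classification}\label{sec:one}

We first prove a statement for an arbitrary polarization.

\begin{proposition}\label{prop:one}
Let $X$ be a normal projective variety of dimension $n\ge2$, and let $L$ be very ample. Let $\cF\subset T_X$ be saturated of rank one, with $c_1(\cF)\cdot L^{n-1}>0$. Let $\ell\cong\bP^1$ be a general fiber of $g$, and put $d=\pi^*L\cdot\ell$. Then $E\cdot\ell\le1$ and
\[c_1(\cF)\cdot L^{n-1}\le L^n/d.\]
If the last inequality is an equality, then $T_C\to C$ is a $\bP^1$-bundle for a general curve section $C$, and one of the following holds.
\begin{enumerate}[$(1)$]
\item $E\ne0$, $X$ is a cone with $L\sim dD_\infty$, and $\cF$ is the foliation by rulings.
\item $E=0$ and $n=2$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $E\cdot\ell\ge2$, then Theorem \ref{thm:pos}, applied to $(W,E)$ and pushed forward to $X$, shows that $K_\cF$ is pseudo-effective. This contradicts our assumption, so $E\cdot\ell\le1$.

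{\bf Step 1.} \emph{The inequality.}

On $\Gamma$ put $L_i=p_i^*L$ and $s_i=L_1^{n+1-i}\cdot L_2^i$. Then $s_1=dL^n$, and $s_n=s_1$ by symmetry. The Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz} give
\begin{equation}\label{eq:KT}
s_i^{n-1}\ge s_1^{n-i}s_n^{i-1}=s_1^{n-1}\quad(1\le i\le n),\qquad s_2^2\ge s_1s_3.
\end{equation}
Let $C$ be cut out by $n-1$ general members of $|L|$. Let $H$ be the pullback of $L_2$ to the surface $T_C$. It is ample on the fibers of $T_C\to C$, on which it has degree $d$. Moreover
\[H^2=s_2,\qquad H\cdot\sigma=L^n,\qquad\sigma^2=c_1(\cF)\cdot L^{n-1}.\]
Since $H-d\sigma$ has degree zero on the fibers, the Hodge index theorem gives $(H-d\sigma)^2\le0$. Hence
\[d^2\sigma^2\le2s_1-s_2\le s_1=dL^n.\]

From now on assume equality. Then $s_2=s_1$ and $(H-d\sigma)^2=(H-d\sigma)\cdot\sigma=0$. As $\sigma^2>0$, we get $H\equiv d\sigma$. So every component of every fiber meets $\sigma$. The fibers are therefore integral, of arithmetic genus zero, and $T_C\to C$ is a $\bP^1$-bundle.

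{\bf Step 2.} \emph{If $E=0$, then $n=2$.}

Suppose that $n\ge3$. Then $s_1=s_2=s_3$ by \eqref{eq:KT}. The curve $\ell$ avoids the exceptional locus of $\pi$. We view it in $X$, and then $p_1^{-1}(\ell)=\ell\times\ell$.

Take $k\gg0$ and $n-2$ general members of $|kL|$ containing $\ell$. Let $\Gamma'\subset\Gamma$ be the intersection of their preimages under $p_1$. By Bertini's theorem, $\Gamma'$ is an integral threefold outside the surface $\ell\times\ell$. Every component of $\Gamma'$ has dimension at least three, so $\Gamma'$ is irreducible. Since $L_2^3\cdot\Gamma'=k^{n-2}s_3>0$, the preimage $A\subset\Gamma'$ under $p_2$ of a general member of $|L|$ is an irreducible surface.

On $A$ we have $L_1^2=L_1\cdot L_2=L_2^2>0$, so $L_1\equiv L_2$ on $A$. But $A$ contains a curve $\ell\times\{x\}$, on which $L_1$ has degree $d$ and $L_2$ has degree zero. This is a contradiction.

{\bf Step 3.} \emph{If $E\ne0$, then $\pi(E)$ is a point.}

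Send a general $x\in X$ to the image in $X$ of the point where its leaf meets $E$. This defines a rational map $X\dra\pi(E)$, which is dominant, and a section $\tau$ of $T_C\to C$. Since $C\cap\pi(E)=\emptyset$, the sections $\tau$ and $\sigma$ are disjoint. Thus $H\cdot\tau=d\sigma\cdot\tau=0$. So the rational map is constant on a general $C$, hence constant. Write $\pi(E)=\{o\}$.

{\bf Step 4.} \emph{If $E\ne0$, then $X$ is a cone.}

Write $\bC(X)=\Bbbk(t)$, where $t$ is a coordinate on $F\setminus E\cong\bA^1_\Bbbk$. Choose $H_0\in|L|$ with $o\notin H_0$. Translate $t$ so that the divisor cut out by $H_0$ on $\bA^1_\Bbbk$ has center of mass $t=0$.

The section $\sigma$ identifies $T_C\setminus\tau$ with the total space of $\cF|_C$. The divisor $p_2^*H_0$ is disjoint from $\tau$, so it is finite and flat over $C$. Its center of mass is therefore a regular section $\beta$ of $\cF|_C$. By construction, $\beta$ is the restriction of the rational vector field $-t\partial_t$. A general $C$ meets any given divisor, so $t\partial_t$ has no poles on $X$. It integrates to the $\bG_m$-action that fixes $\Bbbk$ and scales $t$.

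Let $D\subset X$ be the prime divisor given by the point $t=0$ of $F$. Linearize $L$, and choose an eigensection $s$ with $s(o)\ne0$. On a general leaf, $s$ vanishes only at $t=0$. The pullback of $\operatorname{div}(s)$ to $T_C$ misses $\tau$, so it contains no fiber and is supported on $\beta$. Hence $C\cap\operatorname{div}(s)\subset D$, and so $\operatorname{div}(s)=dD$.

In particular $D$ is ample. The ring $R=\cO(X\setminus D)$ is graded by $R_j=R\cap\Bbbk\, t^{-j}$. A nonzero element of $R_j$ has order $-j$ along $D$. Thus $R_j=0$ for $j<0$, $R_0=\bC$, and $H^0(X,kD)=\bigoplus_{j\le k}R_j$. The degrees are coprime because $t\in\operatorname{Frac}R$. Therefore $X=\operatorname{Proj}R[u]$ is a cone with $D_\infty=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The morphism to the anticanonical model is crepant and preserves slopes of saturated subsheaves of the tangent sheaf. So we may assume that $-K_X$ is ample and $\mu(\cF)>0$.

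If $E=0$, then $-\pi^*K_X\cdot\ell=2$. Otherwise $E$ is prime with $E\cdot\ell=1$, and adjunction gives $-\pi^*K_X\cdot\ell=1+A_X(E)\ge1+\epsilon$. Here $A_X$ denotes the log discrepancy. Proposition \ref{prop:one}, applied to a multiple of $-K_X$, gives the inequality. It also shows that equality forces either case (1), or $E=0$, $n=2$ and $\epsilon=1$.

Suppose that equality holds with $n=2$ and $\epsilon=1$. If $E=0$, put $X'=X$. Otherwise $A_X(E)=1$, and we let $X'\to X$ be the crepant extraction of $E$. In both cases $\cF$ is induced by a morphism $X'\to\bP^1$, with general fiber $\ell$, and $T_C$ is the normalization of $C\times_{\bP^1}X'$. So all fibers of $X'\to\bP^1$ are irreducible.

Since $K_{X'}$ is Cartier and $-K_{X'}\cdot\ell=2$, the fibers have multiplicity at most two. If $k$ of them are double, then $K_\cF\equiv K_{X'}+(2-k/2)\ell$ on $X'$. Hence $\mu(\cF)=K_X^2-4+k$, and equality means that $K_X^2=8-2k$. In particular $k\le3$.

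On the minimal resolution, $8-K_X^2$ is the sum over all fibers of the number of components minus one. A non-reduced fiber has at least three components, and it has exactly three only if it comes from a $2$-blowup. So the $k$ double fibers come from $2$-blowups, and all other fibers are smooth. This is case (2).

Conversely, equality holds in case (1) by Example \ref{ex:cone}. In case (2), with $k$ $2$-blowups, we have $K_X^2=8-2k$ and $\mu(\cF)=4-k$.
\end{proof}

\section{Rank two: Existence}\label{sec:two}

\begin{lemma}\label{lem:spread}
If the generic leaf of $\cF$ is birational over $\Bbbk$ to a klt Fano variety $F'$, then $\cF$ has a klt Mori model.
\end{lemma}
\begin{proof}
Take a general $B'\sim_\bQ-K_{F'}$ with small coefficients. Choose a log smooth projective pair $(W',B)$ over $Z$ as follows. Its generic fiber is a log resolution of $(F',B')$. The boundary $B$ is the closure of the pullback of $B'$, plus the horizontal exceptional divisors with coefficients slightly less than one.

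Then $(W',B)$ is klt, $B$ is big over $Z$, and $K_{W'}+B$ has Kodaira dimension zero on the generic fiber. By \cite{BCHM} there is a good minimal model $(Y_1,B_1)$ over $Z$, and its ample model $Z'$ is birational to $Z$. Since $B_1$ is big and $K_{Y_1}+B_1\sim_\bQ0$ over $Z'$, the variety $Y_1$ is of Fano type over $Z'$. Its anticanonical model over $Z'$ is a klt Mori model.
\end{proof}

Steps 1 and 2 below are related to the bounds for the log canonical slope in \cite{XZ,Pap}. The difference is that our linear system need not be log canonical, and we truncate its fixed part.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $L=-K_X$ is ample. We check the hypothesis of Lemma \ref{lem:spread}. In rank one, $F$ is a conic. If $\cF$ is induced by a morphism on $X$, its generic fiber is a klt Fano variety. So assume that $\cF$ has rank two and is not induced by a morphism. Since $\mu(\cF)\ge L^n/n$, Theorem \ref{thm:XZ} gives an $m$ with
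\begin{equation}\label{eq:big}
\mu_{\max}(\cE_m)/m>\tfrac{n-2}{n}L^n\ge(K_\cF+L)\cdot L^{n-1}.
\end{equation}

{\bf Step 1.} \emph{A boundary on the generic leaf.}

After removing a set of codimension two from $X^\circ$, we may assume that $g^*\cE_m$ is locally free there. Let $\cV$ be the first term of its Harder--Narasimhan filtration. Then $\mu(\cV)\ge\mu_{\max}(\cE_m)$.

Being a pullback, $g^*\cE_m$ has a flat partial connection along $\cF$. The induced linear map $\cF\otimes\cV\to g^*\cE_m/\cV$ vanishes, because its source is semistable modulo torsion, of slope greater than $\mu(\cV)$. So $\cV$ is preserved by the connection. At the generic point it is therefore the pullback of a $\Bbbk$-subspace $V\subset H^0(F,m\pi^*L|_F)$.

Blow up $W$ so that $\frac1m|V|=\frac1m|M|+\Phi$, where $|M|$ is a free linear system and $\Phi+E|_F$ has simple normal crossing support. For an effective $\bQ$-divisor $G$, let $G^{\le1}$ be obtained by lowering to one all coefficients greater than one. For a general member $M$, put
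\[D=\tfrac1mM+(\Phi+E|_F)^{\le1}.\]

{\bf Step 2.} \emph{$K_F+D$ is not pseudo-effective.}

Let $C$ be a general complete intersection curve of high degree. By the Mehta--Ramanathan theorem, $\cV|_C$ is semistable and $\cF|_C$ is ample. Let $h:T\to C$ be a resolution of the normalized main component of $C\times_ZW$, isomorphic over its smooth locus. By Lemma \ref{lem:graph}, $h$ is smooth along a section $\sigma$ with normal bundle $\cF|_C$. Denote by $L_T$ and $E_T$ the pullbacks of $\pi^*L$ and $E$ from $W$. Note that $E_T\cap\sigma=\emptyset$.

By \eqref{eq:big} there is a rational number $\lambda$ with
\[(K_\cF+L)\cdot C<\lambda<\mu(\cV|_C)/m.\]
Fix $c\in C$. For large divisible $k$, the bundle $\operatorname{Sym}^k(\cV|_C)\otimes\cO_C(-km\lambda c)$ is globally generated. Through the evaluation map $h^*(\cV|_C)\to\cO_T(mL_T)$, a general section of this bundle gives an effective divisor $\Theta\sim_\bQ L_T-\lambda h^*c$. On a general fiber, $\Theta$ is the sum of $\Phi$ and $\frac1{km}$ times a general member of a free subsystem of $|kM|$. Thus $(\Theta+E_T)^{\le1}$ restricts to a simple normal crossing boundary that is $\bQ$-linearly equivalent to $D$.

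If $K_F+D$ were pseudo-effective, it would be $\bQ$-effective, since $F$ is a surface. By Theorem \ref{thm:pos}, $K_{T/C}+\Theta+E_T$ would then be pseudo-effective. A smooth curve with ample normal bundle meets every effective divisor non-negatively \cite[Section 8.4]{Laz}. Hence
\[0\le(K_{T/C}+\Theta+E_T)\cdot\sigma=(K_\cF+L)\cdot C-\lambda<0,\]
a contradiction.

{\bf Step 3.} \emph{The $(K_F+D)$-MMP.}

Over $\Bbbk$, this MMP ends with a Mori fiber space $F'\to B$, where $F'$ is klt. If $B$ is a point, then $F'$ is a klt del Pezzo surface and we are done.

Otherwise $B$ is a curve of genus zero, and $D\cdot\ell<2$ for the generic fiber $\ell$ of $F\to B$. Suppose that no component of $D$ with coefficient one dominates $B$. Then $E\cdot\ell=0$, and the truncation changed no component dominating $B$. Since $K_F-\pi^*K_X|_F$ is supported on $E|_F$, we get
\[D\cdot\ell=\pi^*L\cdot\ell=-K_F\cdot\ell=2,\]
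which is false. So such a component exists, and it has degree one over $B$. Therefore $F$ is birational to the del Pezzo surface $B\times\bP^1$.
\end{proof}

\section{Rank three: Non-existence}\label{sec:three}

By the ACC for log canonical thresholds \cite{HMX}, there is a $\gamma>0$ such that no effective Cartier divisor on a terminal threefold has threshold in $(1-\gamma,1)$. Fix an integer $e>2/\gamma$, and put
\[U=\{w^2=1+v(x^3+z^4),\ \ v=1+t^e\}\subset\bA^5.\]

The substitution $(\xi_0,\xi_1,\xi_2)=(1,v^{1/3}x,v^{1/4}z)$ shows that the generic fiber of $t:U\to\bA^1$ is open in a form $S_\eta$, over $\bC(t)$, of the smooth del Pezzo surface of degree two
\[S=\{w^2=\xi_0^4+\xi_0\xi_1^3+\xi_2^4\}\subset\bP(1,1,1,2).\]

The surface $S_\eta$ has Picard number one. Indeed, the Galois group acts through $\mu_3\times\mu_4$, scaling $\xi_1$ and $\xi_2$. The fixed locus of $\mu_3$ is an elliptic curve and a point, so $H^2(S,\bQ)^{\mu_3}$ has dimension two by the Lefschetz formula. It is spanned by the curves $\{\xi_0=0,\ w=\pm\xi_2^2\}$, and $\mu_4$ exchanges them.

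By Theorem \ref{thm:Isk}, a terminal Mori fiber space over $\bP^1$ that is birational to $U$ over $\bP^1$ has base $\bP^1$ and generic fiber isomorphic to $S_\eta$. We call it a \emph{del Pezzo model} of $U$.

\subsection{The special fibers}
We start with a variant of a standard computation on double planes, cf.\ \cite{Che}.

\begin{lemma}\label{lem:dp}
Let $Q\to\bP^2$ be a double cover branched in a reduced quartic, and let $H$ be the pullback of a line. Let $p\in Q$ be a smooth point such that all members of $|H|$ through $p$ are integral. If $p$ is a ramification point, assume that the member $H_p$ singular at $p$ has a node there.

Then $(Q,\Theta)$ is lc at $p$ for every effective $\Theta\sim_\bQ H$. Moreover, $p$ is an lc center only if $p$ is a ramification point and $\Theta=H_p$.
\end{lemma}
\begin{proof}
A pair of multiplicity at most one at a smooth point of a surface is lc there, and the point is not an lc center. This covers the members of $|H|$ other than $H_p$, and $(Q,H_p)$ is lc at $p$. Log discrepancies are affine in $\Theta$. So it suffices to show that if $\Theta$ contains no member of $|H|$ through $p$, then the pair is lc at $p$ and $p$ is not an lc center.

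Put $m=\mult_p\Theta$. At a ramification point, $2m\le\Theta\cdot H_p=2$, and we are done. So assume that $p$ is not a ramification point and that $m>1$. Blow up $p$, with exceptional curve $G$. Every $q\in G$ lies on the strict transform of a member of $|H|$, so $m+\mult_q\widetilde\Theta\le2$. Taking $q\in\widetilde\Theta$, we see that $G$ has log discrepancy $2-m>0$. Also, the crepant boundary $\widetilde\Theta+(m-1)G$ has multiplicity at most one at every point of $G$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $Y\to\bP^1$ be a del Pezzo model of $U$, and let $Y_0$ be the fiber over a root of $1+t^e$. Then $(Y,Y_0)$ is not lc.
\end{proposition}
\begin{proof}
We work near the root, where $v$ is a local parameter, and identify the generic fiber of $Y$ with $S_\eta$. Suppose that $(Y,Y_0)$ is lc. Let $k\Delta$ be a general member of $|-kK_Y|$, with $k$ large and divisible. Then $(Y,Y_0+\Delta)$ is lc, and its log canonical divisor is $\bQ$-trivial.

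We normalize divisorial valuations over the root so that $v$ has value one. We denote by $\phi\ge0$ their log discrepancy with respect to $(Y,Y_0+\Delta)$. Finite base changes are made freely; with this normalization they do not affect $\phi$. Let $\nu$ be the valuation of a component of $Y_0$. Then $\phi(\nu)=0$. Since $Y_0$ is reduced, \emph{$\nu$ takes integer values on $\bC(U)$}.

Let $\cS$ be a smooth family whose generic fiber is open in a base change of $S_\eta$. Assume that its central fiber $\cS_0$ is irreducible, with valuation $\nu_0$. We also write $\Delta$ for the closure in $\cS$ of the generic fiber of $\Delta$, and put $\Delta_0=\Delta|_{\cS_0}$. Every $\nu'$ centered on $\cS_0$ satisfies
\begin{equation}\label{eq:phi}
\phi(\nu')=\phi(\nu_0)+A_{\cS,\cS_0+\Delta}(\nu').
\end{equation}
We use the following consequence three times.
\begin{itemize}
\item[$(\dagger)$] Suppose that $\nu$ has center $\Xi\subsetneq\cS_0$, and that $(\cS_0,\Delta_0)$ is lc at the generic point of $\Xi$. Then $\phi(\nu_0)=0$, and $\Xi$ is an lc center of $(\cS_0,\Delta_0)$.
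\end{itemize}
Indeed, for $\nu'=\nu$ both terms on the right of \eqref{eq:phi} are non-negative, by inversion of adjunction. So both vanish. If $\Xi$ were not an lc center, we could add to $\Delta$ a small multiple of a general divisor through $\Xi$ and stay lc. The second term would then be positive.

{\bf Step 1.} \emph{The constant family with fiber $S$.}

We have $\nu(\xi_0)=0$, $\nu(\xi_1)\in\frac13+\bZ$ and $\nu(\xi_2)\in\frac14+\bZ$. These values are distinct, so the center of $\nu$ on $S$ lies over a coordinate point of $\bP^2$. We also have
\begin{equation}\label{eq:half}
\nu(w/\xi_2^2)\in\tfrac12+\bZ,
\end{equation}
which excludes $(0:0:1)$.

The two points over $(1:0:0)$ are not ramification points. They satisfy the hypothesis of Lemma \ref{lem:dp}, since a non-constant polynomial $1+\alpha u^3+\alpha'u^4$ is not a square. So they are excluded by $(\dagger)$.

Hence the center is the point over $(0:1:0)$. In the coordinates $a=\xi_0/\xi_1$, $b=\xi_2/\xi_1$, $c=w/\xi_1^2$, it is the origin of the surface $c^2=a+a^4+b^4$. The divisor $k\Delta$ has an equation
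\begin{equation}\label{eq:form}
\theta=\theta'(a,b)+c\,\theta''(a,b),\qquad\deg\theta'\le k,\quad\deg\theta''\le k-2,
\end{equation}
whose coefficients are functions on the base. The substitutions below are affine in $(a,b)$ and rescale $c$, so they preserve this shape. After each of them, we divide $\theta$ by the largest possible power of $v$ and set $v=0$ to obtain the equation of $k\Delta_0$.

{\bf Step 2.} \emph{The first rescaling.}

Put $j=\min\{\nu(b),\nu(c)/2\}>0$ and $(a,b,c)=(v^{4j}a_1,v^jb_1,v^{2j}c_1)$. We obtain the family
\[c_1^2=a_1+b_1^4+v^{12j}a_1^4.\]
Its central fiber is the plane with coordinates $(b_1,c_1)$, which is open in the double plane $w^2=\xi_0\xi_1^3+\xi_2^4$. Let $\nu_j$ be its valuation.

By \eqref{eq:half}, the center $\Xi$ of $\nu$ lies in $\{b_1c_1=0\}$, and by the choice of $j$ it is not the origin. Lemma \ref{lem:dp} applies at every point of $\{b_1c_1=0\}$ other than the origin. Indeed, $a_1\ne0$ at such a point; the polynomial $b_1^4+\alpha b_1+\alpha'$ is a square only if $\alpha=\alpha'=0$; and the affine branch curve has no flex with $b_1\ne0$. By $(\dagger)$, we have $\phi(\nu_j)=0$, and $\Xi$ is an lc center.

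The curve $\{c_1=0\}$ has class $2H$, so it cannot have coefficient one in $\Delta_0$. Suppose that $\{b_1=0\}$ has coefficient one. Then $\Delta_0$ equals this curve, so $b^k$ is the only term of \eqref{eq:form} of least $\nu_j$-value. By \eqref{eq:phi} on the constant family, $\phi(\nu_{j'})$ equals $3j'-\nu_{j'}(\theta)/k$ up to a constant. For rational $j'$ near $j$ this gives $\phi(\nu_{j'})=2(j'-j)$, which is negative for $j'<j$. This is impossible.

Therefore $\Xi$ is a point $p=(\beta,0)$ with $\beta\ne0$, and $\Delta_0=H_p$.

{\bf Step 3.} \emph{The second rescaling.}

Now $j=\nu(b)\in-\frac1{12}+\bZ$, so $b_1=v^{-j-1/12}z/x$ belongs to $\bC(U)$. For $\psi\in\bC[v]$ with $\psi(0)=\beta$, we therefore have $\nu(b_1-\psi)\in\bZ$. On the other hand, $\nu(c_1)\in\frac12+\bZ$ by \eqref{eq:half}. Choose $\psi$ so that
\[i=\min\{\nu(b_1-\psi),\nu(c_1)\}\]
is maximal. Let $a_1=\alpha_0+\alpha_1(b_1-\psi)$ be the tangent line to the branch curve at its point near $p$ with $b_1=\psi$. Substitute
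\[a_1-\alpha_0-\alpha_1(b_1-\psi)=v^{2i}a_2,\qquad\sqrt6\,\beta\,(b_1-\psi)=v^ib_2,\qquad c_1=v^ic_2.\]
The new central fiber is $c_2^2=a_2+b_2^2$, a plane with coordinates $u_\pm=c_2\pm b_2$. The center $\Xi$ of $\nu$ is contained in exactly one of the lines $\{b_2=0\}$ and $\{c_2=0\}$.

Since $a_2=u_+u_-$, the equation of $k\Delta_0$ has degree at most $k$ in each of $u_+$ and $u_-$, by \eqref{eq:form}. Given a point $q$, let $G_\pm$ be the lines $u_\pm=u_\pm(q)$. If we raise the coefficient of one of them in $\Delta_0$ to one, the pair is lc at $q$, by inversion of adjunction on that line. So $\Delta_0$ is lc everywhere, and $q$ is an lc center only if $\Delta_0=G_++G_-$.

By $(\dagger)$, $\phi$ vanishes on the new central fiber. Apply \eqref{eq:phi} to the family of Step 2. It shows that the local equation of $k\Delta$ at $p$ has order $2ki$ for the weights $(1,i,i)$ on $(v,b_1-\psi,c_1)$. Modulo $v$, this equation defines $kH_p$. So the equation of the new $k\Delta_0$ is, up to a scalar,
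\[(c_2^2-b_2^2)^k+(\text{terms of lower degree in }b_2,c_2).\]
In particular neither $\{b_2=0\}$ nor $\{c_2=0\}$ is a component of $\Delta_0$. By $(\dagger)$, $\Xi$ is a point $q$, and $\Delta_0=G_++G_-$.

If $c_2(q)=0$, then $i=\nu(b_1-\psi)$ is an integer. Adding a suitable multiple of $v^i$ to $\psi$ would then increase $i$. Hence $b_2(q)=0$ and $c_2(q)=\zeta\ne0$, and the equation of $k\Delta_0$ is
\[\bigl((c_2-\zeta)^2-b_2^2\bigr)^k=(a_2+\zeta^2-2\zeta c_2)^k.\]
Write it as $\theta'(a_2,b_2)+c_2\theta''(a_2,b_2)$. The coefficient of $a_2^{k-1}$ in $\theta''$ is $-2k\zeta\ne0$. This contradicts \eqref{eq:form}.
\end{proof}

\subsection{The birational geometry of $U$}

\begin{proposition}\label{prop:U}
\begin{enumerate}[$(1)$]
\item Up to birational equivalence, $t$ is the only fibration of $U$ over a curve or a surface with rationally connected general fiber.
\item $U$ is not birational to a projective lc pair $(Y,\Delta)$ with $\Delta\ge0$ and $K_Y+\Delta\sim_\bQ0$.
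\end{enumerate}
\end{proposition}
\begin{proof}
We write $f$ for the class of a fiber of $t$.

{\bf Step 1.} \emph{If $Y$ is a del Pezzo model, $\Delta\ge0$, $(Y,\Delta)$ is lc and $K_Y+\Delta\sim_\bQ cf$, then $c>0$.}

The moduli part in the canonical bundle formula is nef \cite{FG}. Hence
\[c\ge-2+\sum_{s\in\bP^1}\bigl(1-\operatorname{lct}(Y,\Delta;Y_s)\bigr).\]
All summands are non-negative. By Proposition \ref{prop:local}, at least $e$ of them are at least $\gamma$. So $c\ge e\gamma-2>0$.

{\bf Step 2.} \emph{Let $\overline U\to\bP^1$ be a smooth projective model of $U$, and let $M$ be a base point free divisor that is non-trivial on the general fiber. Then there are $\lambda,c>0$ such that $K_{\overline U}+\lambda M-cf$ is $\bQ$-effective and $K_{\overline U}+\lambda M$ is not big.}

Run the $K_{\overline U}$-MMP over $\bP^1$, first contracting $M$-trivial rays and then with scaling of $M$. It ends with a del Pezzo model $Y$. Since $M$ is mobile, $M_Y$ is ample over $\bP^1$. So $K_Y+\lambda M_Y\sim_\bQ cf$ for some rational numbers $\lambda>0$ and $c$. In particular $K_{\overline U}+\lambda M$ is not big.

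Every step of this MMP is $(K+\lambda M)$-non-positive. It follows that $K_{\overline U}+\lambda M-cf$ is $\bQ$-effective. It also follows that a general $\bQ$-divisor in the class $\lambda M$ gives a klt pair on $Y$. Thus $c>0$ by Step 1.

{\bf Step 3.} \emph{Conclusion.}

For (1), choose $\overline U$ so that the given fibration is a morphism, and let $M$ be the pullback of a very ample divisor on its base. No divisor $K_{\overline U}+\lambda M$ is $\bQ$-effective, since the fibers are uniruled. By Step 2, $M$ is trivial on the general fiber of $t$. So the two fibrations agree.

For (2), suppose that such a pair exists. Pass to a dlt modification, and then to a $\bQ$-factorial terminalization of the underlying variety. The crepant boundary stays effective. After a $K_Y$-MMP we may assume that $Y\to B$ is a terminal Mori fiber space.

If $\dim B>0$, then $Y$ is a del Pezzo model by (1), and this contradicts Step 1. If $B$ is a point, choose $\overline U$ dominating $Y$, and let $M$ be the pullback of a very ample divisor $-kK_Y$. Pushing $K_{\overline U}+\lambda M-cf$ forward to $Y$ shows that $\lambda k>1$. Since $Y$ is terminal, $K_{\overline U}+\lambda M$ is then big. This contradicts Step 2.
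\end{proof}

\section{The Fano manifolds}\label{sec:Fano}

We treat the two parts of Theorem \ref{thm:C} together. In each case we have variables $x_1,\dots,x_N$, one of which is called $t$, a weight vector $\omega$, and one or two equations $f_a$ with coefficients $c_i$.
\begin{itemize}
\item {\bf Rank two.} The variables $(x,z,t)$ have weights $\omega=(4,4,1)$, and
\[f_1=c_0+c_1x^2+c_2z^2+c_3t^8.\]
\item {\bf Rank three.} The variables $(w,x,z,v,t)$ have weights $\omega=(7e,4e,3e,2e,2)$, and
\[f_1=c_0+c_1w^2+c_2vx^3+c_3vz^4,\qquad f_2=c_4+c_5v+c_6t^e.\]
\end{itemize}
For $\omega'\in\bZ^N$, let $\omega'(f_a)\ge0$ be the largest $\omega'$-weight of a monomial of $f_a$. In both cases
\begin{equation}\label{eq:wt}
\sum_i\omega(x_i)-\sum_a\omega(f_a)=\omega(t).
\end{equation}

\subsection{The construction}
Each $f_a$ has a constant term, so its monomials define a morphism from $\bA^N$ to a projective space. Choose a smooth projective toric modification of $(\bP^1)^N$, isomorphic over $\bA^N$, to which these morphisms extend. Its fan $\Sigma$ contains the positive orthant, spanned by the basis vectors $\mathbf e_i$. Let $-\omega_1,\dots,-\omega_s$ be the primitive generators of the other rays.

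Put $\omega_0=\lambda\omega$, where $\lambda$ is an integer so large that all entries of $\sum_{j=0}^s\omega_j$ are positive. For $0\le j\le s$, let $y_j$ be a vector of $k_j+1$ variables. Grade the variables by $\bigoplus_j\bZ H_j$, setting
\[[y_j]=H_j,\qquad[x_i]=\sum_j\omega_j(x_i)H_j.\]
Consider the open set where $y_0\ne0$ and $\{\mathbf e_i:x_i=0\}\cup\{-\omega_j:y_j=0\}$ spans a cone of $\Sigma$. Let $P$ be its quotient by the free action of $\bG_m^{s+1}$. Repeating Cox variables in this way is the simplicial wedge construction, cf.\ \cite{BBCG}.

For $k_1=\dots=k_s=0$, the variety $P$ is a bundle over $\bP^{k_0}$ with fiber $X_\Sigma$. Repeating variables does not change the chambers of the torus action. So $P$ is always a smooth projective toric variety, and its ample cone does not depend on the $k_j$. Fix an integral ample class $\sum\alpha_jH_j$. All $\alpha_j$ are positive, because the orthant is a cone of $\Sigma$. We take $k_j=\kappa\alpha_j+O(1)$ with $\kappa\to\infty$, which allows every sufficiently large dimension.

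The open set $P^\circ$ where all $y_j\ne0$ is a vector bundle over $Z=\prod_j\bP^{k_j}$, with fiber coordinates $x_i$. Its complement has large codimension. Let the $c_i$ be general multihomogeneous forms in $y_0,\dots,y_s$, of the degrees that make $f_a$ homogeneous of class
\[[f_a]=\sum_j\omega_j(f_a)H_j.\]
Let $X\subset P$ be the common zero locus of the $f_a$, and put $n=\dim X$. For a divisor $G$ on $X$, put
\[\delta(G)=\frac{n\,G\cdot(-K_X)^{n-1}}{(-K_X)^n}.\]

\begin{lemma}\label{lem:delta}
Fix $\lambda$. For $\kappa\gg0$, $X$ is a Fano manifold. Moreover, $\delta(H_j)\to1$ for every $j$ as $\kappa\to\infty$.
\end{lemma}
\begin{proof}
By the choice of $\Sigma$, each $f_a$ moves in a base point free system on $P$. Ratios of the constant terms recover the projection to $\bP^{k_0}$, so no pencils occur. By Bertini's theorems, $X$ is smooth and irreducible. By adjunction, $-K_X=\sum b_jH_j$ with $b_j=k_j+O(1)$, and this class is ample for $\kappa\gg0$.

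Counting monomials shows that the top self-intersection of an ample class $\sum b_jH_j$ on $P$ is a constant multiple of
\[I(b)=\int_{\bR_{\ge0}^N}\prod_j\bigl(b_j-\langle m,\omega_j\rangle\bigr)_+^{k_j}\,dm.\]
Let $\partial^l=\prod_j(\partial/\partial b_j)^{l_j}$ be a fixed derivative. At the anticanonical class,
\[\frac{\partial^lI(b)}{\prod_jb_j^{k_j}}=(1+o(1))\int_{\bR_{\ge0}^N}\prod_j\Bigl(1-\frac{\langle m,\omega_j\rangle}{b_j}\Bigr)_+^{k_j-l_j}dm\longrightarrow\int_{\bR_{\ge0}^N}\exp\Bigl(-\sum_j\langle m,\omega_j\rangle\Bigr)dm.\]
Here dominated convergence applies, because $(1-u)_+\le\exp(-u)$ and $\sum\omega_j$ has positive entries. The limit is positive and independent of $l$.

The top self-intersection on $X$ is a constant multiple of
\[J(b)=\prod_a\Bigl(\sum_j\omega_j(f_a)\frac{\partial}{\partial b_j}\Bigr)I(b).\]
This differential operator is nonzero, and its coefficients are non-negative and independent of $\kappa$. Hence $\delta(H_j)=J^{-1}\partial J/\partial b_j\to1$.
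\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Let $\cF$ be the foliation induced by $X\cap P^\circ\to Z$. Let $\cG\subset\cF$ be the subfoliation along which $t$ is also constant. We measure slopes with $\delta$, so that $T_X$ has slope one. We first choose $\lambda$ large and then $\kappa\gg0$. Below, $O(1)$ denotes a quantity bounded independently of $\lambda$.

{\bf Step 1.} \emph{The leaves.}

In rank three, rescaling the variables identifies a general fiber of $X\cap P^\circ\to Z$ with $U$. By Proposition \ref{prop:U}, it is not birational to an lc Calabi--Yau pair. A general fiber of an lc Mori model is an lc Fano variety, and a general anticanonical $\bQ$-divisor makes it such a pair. So $\cF$ has no lc Mori model.

In rank two, the generic leaf is birational to a conic bundle over $\bP^1_\Bbbk$ with eight singular fibers, which lie over $c_0+c_3t^8=0$. So $K^2=0$. The form $c_1$ is non-constant, since $\Sigma$ refines the fan of $(\bP^1)^N$. Along $\{c_1=0\}\subset Z$, the algebra $\Bbbk[t]/(c_0+c_3t^8)$ is unramified and $-c_1c_2$ vanishes simply. So no singular fiber splits over its residue field, and the conic bundle is a Mori fiber space.

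A del Pezzo surface with canonical singularities is birational to a smooth Mori fiber space with $K^2\ge1$. By Theorem \ref{thm:Isk}, $\cF$ therefore has no canonical Mori model.

In both cases, Proposition \ref{prop:U}(1) and Theorem \ref{thm:Isk}(2) also show that $\cG$ is the only nonzero proper subfoliation of $\cF$ with algebraic, rationally connected leaves.

{\bf Step 2.} \emph{The slopes.}

By Lemma \ref{lem:delta},
\[\delta([x_i])=\lambda\omega(x_i)+O(1),\qquad\delta([f_a])=\lambda\omega(f_a)+O(1).\]
On $X\cap P^\circ$, the sheaf $\cF$ is the kernel of the Jacobian map $\bigoplus_i\cO([x_i])\to\bigoplus_a\cO([f_a])$. Thus
\[c_1(\cF)=\sum_i[x_i]-\sum_a[f_a]+R_\cF,\]
where $R_\cF\ge0$ is the divisor of common zeros of the maximal minors. By \eqref{eq:wt},
\[\delta(c_1(\cF))\ge\lambda\omega(t)+O(1).\]

The same formula holds for $\cG$ with the variable $t$ omitted, so $\delta(c_1(\cG))=\delta(R_\cG)+O(1)$. In rank two, the minors are $2c_1x$ and $2c_2z$. Their common zeros on $X$ satisfy $c_0+c_3t^8=0$ and have codimension three in $P^\circ$. So $R_\cG=0$.

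In rank three, the nonzero minors are, up to constants, $c_5$ times $c_1w$, $c_2vx^2$ and $c_3vz^3$. The common zeros on $X$ of these last three lie in $\{c_0=c_1w=c_2vx=f_2=0\}$, which has codimension four in $P^\circ$. So $R_\cG=\operatorname{div}(c_5)$. The form $c_5$ has degree zero in $y_0$, because $\omega(v)=\omega(f_2)$. In both cases we get $\delta(c_1(\cG))=O(1)$.

Finally, $T_X/\cF$ embeds in the pullback of $T_Z$ over $X\cap P^\circ$, and $T_{\bP^k}$ is a subbundle of a sum of copies of $\cO(2)$. So every subsheaf of $T_X/\cF$ has slope at most $2\max_j\delta(H_j)<3$.

{\bf Step 3.} \emph{$\cF$ is the maximal destabilizing sheaf.}

For large $\lambda$, the slope of $\cF$ exceeds both $3$ and the slope of $\cG$. In particular $T_X$ is not semistable. Its maximal destabilizing sheaf $\cE$ is semistable, of slope at least that of $\cF$. So the map $\cE\to T_X/\cF$ vanishes, and $\cE\subset\cF$.

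By Subsection \ref{ss:fol}, $\cE$ is a foliation with algebraic, rationally connected leaves. By Step 1 it is $\cF$ or $\cG$, and the slope of $\cG$ is too small. Hence $\cE=\cF$. \qed

\end{document}
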